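\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}{Proposition}[section]

\newcommand{\nc}{\newcommand}
\nc{\Cbb}{\mathbb{C}} \nc{\Zbb}{\mathbb{Z}}
\nc{\cL}{\mathcal{L}} \nc{\cT}{\mathcal{T}}
\nc{\cF}{\mathcal{F}} \nc{\cR}{\mathcal{R}}
\nc{\rB}{\mathsf{B}} \nc{\rG}{\mathsf{G}} \nc{\rJ}{\mathsf{J}}
\nc{\rK}{\mathsf{K}} \nc{\rM}{\mathsf{M}} \nc{\rP}{\mathsf{P}}
\nc{\rQ}{\mathsf{Q}} \nc{\rR}{\mathsf{R}} \nc{\rU}{\mathsf{U}}
\nc{\rV}{\mathsf{V}} \nc{\rW}{\mathsf{W}} \nc{\rY}{\mathsf{Y}}
\nc{\rZ}{\mathsf{Z}}
\nc{\Reg}{\mathsf{Reg}} \nc{\St}{\mathrm{St}}
\nc{\eptl}{\mathcal{E}\mathsf{PTL}}
\nc{\pa}{\mathsf{a}} \nc{\pb}{\mathsf{b}}
\nc{\res}{{\downarrow}} \nc{\veps}{\varepsilon}
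\nc{\Thb}{\bar\Theta}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\title{\bf Fusion of three or more modules\\ in the periodic Temperley--Lieb algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the fusion product of any number $n\ge3$ of standard modules of the periodic Temperley--Lieb algebra, for all loop weights $\beta=-q-q^{-1}$ and all twists. If $q$ is not a root of unity, the result depends only on $n$ and on the parity of the total number of defects. A triple product is the projective module induced from the open XXZ chain, and fusing it with any further module only changes the number of copies and the parity.

At roots of unity, the same holds if and only if at least one factor lies outside an explicit discrete set, labelled by the Kac table of a minimal model. This gives, for every $q$, the decomposition of all products of irreducible modules with at least three standard factors. If all the factors lie in the discrete set, the product is not projective. We then determine it up to projective summands, in terms of two copies of the truncated $\mathfrak{sl}(2)$ fusion rules.
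\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In a critical loop model, a bulk connectivity operator prescribes how many curves end at a point and how their windings are weighted. On the lattice, the states on a circle of $N$ sites around this point form a standard module $\rW_{k,x}(N)$, with $2k$ defects and twist $x$, over the enlarged periodic Temperley--Lieb algebra $\eptl_N(\beta)$ \cite{MS94,GL98}. To obtain an algebra of such operators, one needs a fusion product of modules, and one needs to know what repeated fusion produces.

After the algebraic proposals of \cite{GS16,GJS18,BSA18}, Ikhlef and Morin-Duchesne approached this problem using link states with two marked points \cite{IMD22,IMD24}. In \cite{IMD24}, for $q$ not a root of unity, they decomposed $\rW\times\rW$ at generic values of two auxiliary parameters. They also found rules of $\mathfrak{sl}(2)$ type for $\rW\times\rQ$ and $\rQ\times\rQ$, where $\rQ$ is the irreducible quotient of a reducible standard module without defects. They later turned the construction into an associative bifunctor, free of auxiliary parameters, on \emph{families} of modules in which $N$ varies \cite{IMD25}. This is the product $\times$ studied here. Ikhlef \cite{I26} showed that it is braided and extended the rule for $\rQ\times\rQ$ to quotients with defects. In the semisimple setting, such products describe a Drinfeld centre \cite{JY25}, and the centre of the generic Temperley--Lieb category was determined by Alqady \cite{A26}. A unitary analogue of $\rW\times\rW$, for the quantum Lorentz group, was decomposed by Buffenoir and Roche \cite{BR99}.

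These decompositions concern two factors. They cannot simply be iterated, because the family $\rW\times\rW$ has infinite length and is not a direct sum of standard families. In this paper we treat any larger number of factors, with no restriction on $q$ or on the twists.

Let $p$ be the order of $q^2$ if this order is finite, and set $p=1$ otherwise. For $j\in\frac12\Zbb_{\ge0}$, let $\Delta_j$ be the cell module with $2j$ defects of the \emph{ordinary} Temperley--Lieb category, and let $T_j$ be its projective cover. Induction to the periodic category gives the families $\rJ_j=\Ind\Delta_j$ and $\rP_j=\Ind T_j$. The families $\rP_j$ are projective and indecomposable, and $\rP_j=\rJ_j$ if $p=1$. A family has \emph{parity} $\nu\in\frac12\Zbb/\Zbb$ if it vanishes unless $\frac N2\equiv\nu$. We write $\rW_i=\rW_{k_i,x_i}$.

First, we obtain a filtration that does not depend on any continuous parameter.

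\begin{Theorem}\label{thm:filtration}
For all $q,x_1,x_2,x_3\in\Cbb^\times$, the family $\rW_1\times\rW_2\times\rW_3$ has a filtration whose factors are the families $\rJ_j$ with $j\equiv k_1+k_2+k_3 \pmod 1$. Each $\rJ_j$ occurs exactly $2j+1$ times.
\end{Theorem}

Second, we identify the product. Let $S^\nu$ be the open XXZ chain $(\Cbb^2)^{\otimes N}$, on the lengths of parity $\nu$. We define the \emph{regular family} as $\Reg^\nu=\Ind S^\nu$. It decomposes as
\begin{equation}\label{eq:Reg}
\Reg^\nu\simeq\bigoplus_{j\equiv\nu}\rP_j^{\oplus n_j},\qquad
n_j=a(p-b)\quad\text{for}\quad 2j+1=ap+b,\quad 0\le b<p .
\end{equation}
In particular, $n_j=2j+1$ if $p=1$. We call $\rW_{k,x}$ \emph{minimal} if
\begin{equation}\label{eq:minimal}
(xq^k)^{2p}=1,\qquad x^2\neq q^{2k},\qquad x^2\ne q^{-2k}.
\end{equation}
There are no minimal families for $p=1$.

\begin{Theorem}\label{thm:regular}
Let $n\ge3$ and $\nu\equiv k_1+\dots+k_n$. If at least one of the $\rW_i$ is not minimal, then
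\begin{equation}\label{eq:main}
\rW_1\times\dots\times\rW_n\simeq
\begin{cases}\Reg^\nu& n=3,\\ (\Reg^\nu)^{\oplus\infty}& n\ge4.\end{cases}
\end{equation}
Moreover, $\Reg^\nu\times\rM\simeq(\Reg^{\nu+\mu})^{\oplus\delta(\rM)}$ for every family $\rM$ of parity $\mu$, where $\delta(\rM)\in\Zbb_{\ge0}\cup\{\infty\}$ is defined in \eqref{eq:delta}.
\end{Theorem}

Thus for $q$ not a root of unity, the triple product is $\bigoplus_j\rP_j^{\oplus(2j+1)}$ for all twists, including those where the factors are reducible.

Third, we show that the hypothesis of Theorem \ref{thm:regular} is necessary, and we compute the product when it fails. The twist of a minimal family is uniquely of the form $x=-\veps q^{k+s}$ with $\veps=\pm1$ and $1\le s\le p-1$. We define two more integers $d$ and $r$ by
\begin{equation}\label{eq:labels}
d=\Big\lfloor\frac{s+2k}p\Big\rfloor,\qquad r\equiv\pm(s+2k)\pmod{2p},\qquad 1\le r\le p-1 .
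\end{equation}
Let $C^r_{r_1\cdots r_n}$ be the coefficient of $[r]$ in the product $[r_1]\cdots[r_n]$, computed with the truncated rule
\begin{equation}\label{eq:Verlinde}
[r][r']=\big[|r-r'|+1\big]+\big[|r-r'|+3\big]+\dots+\big[\min(r+r',\,2p-r-r')-1\big].
\end{equation}
Let $\cR$ be the class of direct summands of countable sums of regular families. We write $\rM\sim\rM'$ if $\rM\oplus\rR\simeq\rM'\oplus\rR'$ for some $\rR,\rR'\in\cR$. We construct projective families $\rB^\veps_{r,s}$ in Section \ref{sec:B}, and a functor $\Sigma$, given by fusion with a fixed family, in \eqref{eq:Sigma}.

\begin{Theorem}\label{thm:minimal}
Let $n\ge3$, and let all the $\rW_i$ be minimal, with labels $(\veps_i,r_i,s_i,d_i)$. Set $\veps=\prod_i\veps_i$ and $d=\sum_id_i$. Then
\begin{equation}\label{eq:main.minimal}
\rW_1\times\dots\times\rW_n\sim\bigoplus_{r,s=1}^{p-1}\ \bigoplus_{m\ge0}
\big(\Sigma^{d+m}\rB^\veps_{r,s}\big)^{\oplus\,\gamma_{n,m}C^r_{r_1\cdots r_n}C^s_{s_1\cdots s_n}},
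\qquad \sum_{m\ge0}\gamma_{n,m}t^m=\frac{1+t}{(1-t)^{n-1}} .
\end{equation}
This family is not projective, so \eqref{eq:main} fails.
\end{Theorem}

Lastly, irreducible standard families are never minimal, so for them there is no exception.

\begin{Corollary}\label{cor:irreducible}
Let $q\in\Cbb^\times$, and let $\rM_1,\dots,\rM_n$ be irreducible families of total parity $\nu$, of which the first three are standard. Then
\begin{equation}
\rM_1\times\dots\times\rM_n\simeq(\Reg^\nu)^{\oplus\,\delta(\rM_4)\cdots\delta(\rM_n)},
\end{equation}
with the convention $0\cdot\infty=0$. We have $\delta(\rW_{k,x})=\infty$. For $q$ not a root of unity, the other irreducible families are the quotients $\rQ_{k,\veps q^{\pm m}}$ with $m-k\in\Zbb_{>0}$, and $\delta(\rQ_{k,\veps q^{\pm m}})=m^2-k^2$.
\end{Corollary}

Section \ref{sec:background} collects the definitions and tools. Theorems \ref{thm:filtration}, \ref{thm:regular} and \ref{thm:minimal} are proved in Sections \ref{sec:WWW}, \ref{sec:roots} and \ref{sec:minimal}, respectively. Section \ref{sec:irreducible} treats irreducible families and the comparison with conformal field theory, and Section \ref{sec:conclusion} says what is left open. Some auxiliary propositions are proved in Appendices \ref{app:gluing} and \ref{app:translation}.

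%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The periodic Temperley--Lieb category and its modules}\label{sec:background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All modules have at most countable dimension. A \emph{filtration} is a well-ordered increasing chain of submodules that starts at $0$, takes unions at limit steps, and exhausts the module. If its factors are projective, the module is their direct sum. We fix a square root $q^{1/2}$.

\subsection{Diagrams and standard families}

Let $\cL(N,N')$ be the span of the non-crossing diagrams on an annulus with $N$ outer and $N'$ inner nodes. Contractible loops are replaced by $\beta$, and non-contractible loops are kept. A dashed line joins the reference points of the two boundaries, which lie between the last and the first node. A \emph{bridge} is a curve joining the two boundaries. For $0\le i\le N-1$, the diagram $c_i\in\cL(N-2,N)$ joins the inner nodes $i$ and $i+1$, and $c_i^\dagger\in\cL(N,N-2)$ does the same for the outer nodes. Among these, only $c_0$ and $c_0^\dagger$ cross the dashed line. We have $e_i=c_i^\dagger c_i$, and $\Omega=c_1c_0^\dagger$ is the shift. In $\cL(0,0)$, the product $c_1c_0^\dagger$ is instead the non-contractible loop $\alpha$. A diagram is \emph{divisible by} $c_i$ if it has the form $\lambda c_i$.

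A \emph{family} is a linear functor $N\mapsto\rM(N)$ from the category $\cL$ to vector spaces \cite{GL98,IMD25}. Each $\rM(N)$ is a module over $\eptl_N(\beta)=\cL(N,N)$, so our isomorphisms hold at every system size. The vacuum family $\rV$ is spanned by the link states on a disc without marked point.

Let $\rU_k$ be the quotient of $\cL(-,2k)$ by the diagrams with fewer than $2k$ bridges. If $\rM(N)=0$ for $N<2k$, then $\Hom(\rU_k,\rM)=\rM(2k)$. The endomorphism ring $A_k$ of $\rU_k$ is $\Cbb[\Omega^{\pm1}]$ for $k>0$ and $\Cbb[\alpha]$ for $k=0$, and $\rU_k(N)$ is free over $A_k$ on the link states with $2k$ defects. The \emph{standard family} $\rW_{k,x}$ is its specialisation at $\Omega=x$, or at $\alpha=x+x^{-1}$ for $k=0$. We set $\rW_{-k,x}=\rW_{k,x^{-1}}$. Every irreducible family is a quotient of a standard one \cite{GL98}.

The braid transfer matrices $F$ and $\bar F$ consist of a non-contractible loop passing over all the strands, or under all of them. They are natural endomorphisms of every family. On $\rW_{k,x}$ they act as the scalars \cite[Section 2.3]{IMD24}
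\begin{equation}\label{eq:F}
F=xq^k+x^{-1}q^{-k},\qquad \bar F=xq^{-k}+x^{-1}q^{k}.
\end{equation}

\subsection{Planar families}\label{sec:planar}

The diagrams that avoid the dashed line form the ordinary Temperley--Lieb category $\cT$. We call its modules \emph{planar families}. The restriction $\rM\mapsto\rM\res$ from $\cL$ to $\cT$ has the left adjoint $\Ind=\cL\otimes_\cT-$. The planar fusion product \cite{RS07,GV13} is
\begin{equation}
(X*Y)(N)=\cT(N,\,\cdot+\cdot\,)\otimes_{\cT\otimes\cT}(X\otimes Y).
\end{equation}
It is associative, commutative and right exact. Bending strands gives $X*\cT(-,a)\simeq X(\,\cdot+a)$, so fusion with a projective planar family is exact.

The cell family $\Delta_j$ is the quotient of $\cT(-,2j)$ by the diagrams with fewer than $2j$ bridges, and $\Delta_0=\rV\res$ is the unit of $*$. A planar family is \emph{$\Delta$-filtered} if it has a filtration with factors $\Delta_j$. When its spaces are finite-dimensional, the multiplicities $m_j$ of the factors are determined by the dimensions, and we call $\sum_jm_j\chi_j$ its \emph{character}. We need two examples.

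The family $\Delta_a*\Delta_b$ is the quotient of $\cT(-,2a+2b)$ by the diagrams divisible by some $c_i$ with $i\ne2a$. Filtering it by the number of bridges gives, from bottom to top, the factors
\begin{equation}\label{eq:CG}
\Delta_{|a-b|},\ \Delta_{|a-b|+1},\ \dots,\ \Delta_{a+b}.
\end{equation}
We therefore multiply the symbols $\chi_j$ as $\mathfrak{sl}(2)$ characters.

For $\rW=\rW_{k,x}$ and $j\in k+\Zbb$, let $\rW^{\le j}$ be the span of the link states in which at most $j-k$ arcs cross the dashed line. This is a planar subfamily, and cutting along the dashed line gives
\begin{equation}\label{eq:crossing}
\rW^{\le j}/\rW^{\le j-1}\simeq\Delta_j,\qquad j\ge k.
\end{equation}
This factor is generated by $v_j=(c_0^\dagger)^{j-k}v_k$, where $v_k$ spans $\rW(2k)$. Moreover $c_0^\dagger\rW^{\le j}\subseteq\rW^{\le j+1}$. The character of $\rW_{k,x}\res$ is $\xi_k=\chi_{|k|}+\chi_{|k|+1}+\cdots$. The coefficient of $\chi_j$ in $\xi_k$ is the multiplicity of the weight $k$ in the spin-$j$ representation, and hence
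\begin{equation}\label{eq:xi}
\xi_k\,\chi_a=\xi_{k-a}+\xi_{k-a+1}+\dots+\xi_{k+a},\qquad
\sum_{k\in\nu+\Zbb}\xi_k=\sum_{j\equiv\nu}(2j+1)\chi_j .
\end{equation}
The same filtration over $A_k$ shows that $\rU_k\res$ is $\Delta$-filtered. So are $\cL(-,N)\res$ and $\rJ_j\res$, since counting bridges filters $\cL(-,N)$ and $\rJ_j$ by copies of the $\rU_m$.

\paragraph{Known structure.}
We use the following facts \cite{RSA14,AT17,STWZ21}. Every projective planar family is a direct sum of the $T_j$, with unique multiplicities. For $p=1$, every planar family is projective and $T_j=\Delta_j$. For $p\ge2$, the family $\Delta_j=T_j$ is irreducible if $p$ divides $2j+1$. The other labels form chains $j_0<j_1<\cdots$, with $2j_0+1<p$ and $j_{i-1}+j_i+1=ip$. Along a chain, $T_{j_0}=\Delta_{j_0}$, and for $i\ge1$ there are exact sequences
\begin{equation}\label{eq:chain}
0\to\Delta_{j_{i-1}}\to T_{j_i}\to\Delta_{j_i}\to0,\qquad
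0\to I_{j_i}\to\Delta_{j_{i-1}}\to I_{j_{i-1}}\to0,
\end{equation}
where $I_j$ is the irreducible quotient of $\Delta_j$. In particular, each $\Delta_j$ has a finite resolution by finitely generated projectives. For $1\le r\le p$, the family $\Delta_{(r-1)/2}$ is the summand of $\cT(-,r-1)$ cut out by the Jones--Wenzl projector. We write $\St=\Delta_{(p-1)/2}$.

The $T_j$ with $2j+1\ge p$ are injective. We call their direct sums \emph{negligible}. Among the projective planar families, the negligible ones form the $*$-ideal generated by $\St$. For $r<p$, the families $[r]=\Delta_{(r-1)/2}$ multiply according to \eqref{eq:Verlinde}, up to negligible summands.

\begin{Proposition}\label{prop:negligible}
Let $Y$ be negligible. Then $X*Y$ is negligible for every planar family $X$, and $\Ext^e_\cT(\Delta_j,Y)=0$ for all $j$ and all $e\ge1$. If the spaces $Y(N)$ are finite-dimensional, then $Y$ is determined by its character.
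\end{Proposition}

\begin{proof}
This is clear for $p=1$, so let $p\ge2$. For the first claim we may take $Y=\St$. For a finitely generated projective $T$, duality gives $\Hom(T,I_{j_0}*\St)=\Hom(T*\St,I_{j_0})=0$, so $I_{j_0}*\St=0$. Now apply the exact functor $-*\St$ to \eqref{eq:chain}. By induction on $i$, the first sequence splits by injectivity, and so each $\Delta_j*\St$ is negligible. By a second induction, the second sequence splits by projectivity, and so each $I_j*\St$ is negligible. Since the $T_j$ have finite length, every $X$ has a filtration with irreducible factors, and the first claim follows.

The second claim holds because $\Ext^e_\cT(\Delta_j,-)$ commutes with direct sums. Finally, let $t_i$ be the multiplicity of $T_{j_i}$ in $Y$. Then $t_0=0$, and $t_i+t_{i+1}$ is the coefficient of $\chi_{j_i}$. This determines all the $t_i$.
\end{proof}

\subsection{The fusion product}

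The space $(\rM\times\rM')(N)$ is spanned by the diagrams on a disc with $N$ outer nodes and two holes $\pa$ and $\pb$, with a state of $\rM$ inserted in $\pa$ and a state of $\rM'$ inserted in $\pb$. An annular diagram surrounding a hole may be absorbed into the corresponding state. This product is associative and commutative, with unit $\rV$ \cite{IMD25,I26}. Being a tensor product over $\cL\otimes\cL$, it is right exact and commutes with direct limits. The next two propositions are proved in Appendix \ref{app:gluing}.

\begin{Proposition}\label{prop:gluing}
There are natural isomorphisms
\begin{equation}\label{eq:gluing}
(\rM\times\rM')\res\simeq\rM\res*\rM'\res,\qquad (\Ind X)\times\rM\simeq\Ind(X*\rM\res).
\end{equation}
Under the second one, the map $\cL(-,a-2)\times\rM\to\cL(-,a)\times\rM$ induced by $\lambda\mapsto\lambda c_0$ becomes
\begin{equation}\label{eq:cap}
\lambda\otimes u\mapsto\lambda\,c_0c_a\otimes c_0^\dagger u,\qquad \lambda\in\cL(N,a-2+b),\quad u\in\rM(b).
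\end{equation}
\end{Proposition}

\begin{Proposition}\label{prop:exact}
Let $0\to X'\to X\to X''\to0$ be an exact sequence of planar families, with $X''$ $\Delta$-filtered. It remains exact after applying $\Ind$, and after applying $-*Y$ for any $\Delta$-filtered $Y$.
\end{Proposition}

Restriction detects exactness. Hence $-\times\rM$ preserves a short exact sequence of families whenever $\rM$ and the last term of the sequence have $\Delta$-filtered restrictions.

\subsection{The regular families}

The XXZ chain is the planar family $S(N)=(\Cbb^2)^{\otimes N}$. A cup creates ${\uparrow\downarrow}-q^{-1}{\downarrow\uparrow}$. A cap sends ${\uparrow\downarrow}$ to $-q$, ${\downarrow\uparrow}$ to $1$, and equal spins to $0$. Its components of fixed parity are the $S^\nu$. We define
\begin{equation}\label{eq:delta}
\delta(X)=\dim\,(S*X)(0),\qquad \delta(\rM)=\delta(\rM\res).
\end{equation}
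The space $(S*\Delta_j)(0)$ is the quotient of $(\Cbb^2)^{\otimes2j}$ by the relation ${\uparrow\downarrow}=q^{-1}{\downarrow\uparrow}$, so $\delta(\Delta_j)=2j+1$. The identity $S(N+a)=S(N)\otimes S(a)$ is natural in both variables. For $X$ and $\rM$ of parity $\mu$, it gives the first of the isomorphisms
\begin{equation}\label{eq:absorb}
S^\nu*X\simeq(S^{\nu+\mu})^{\oplus\delta(X)},\qquad
\Reg^\nu\times\rM\simeq(\Reg^{\nu+\mu})^{\oplus\delta(\rM)},
\end{equation}
and the second follows from \eqref{eq:gluing}.

Taking $X=\St$ shows that $S^\nu$ is negligible. Its dimensions $2^N$ give the character $\sum_{j\equiv\nu}(2j+1)\chi_j$. The numbers $n_j$ in \eqref{eq:Reg} solve the recursion in the proof of Proposition \ref{prop:negligible}, because $a(p-b)+(a+1)b=ap+b$. We recover the familiar decomposition $S^\nu\simeq\bigoplus_jT_j^{\oplus n_j}$ of the open chain \cite{RS07,GV13}, and \eqref{eq:Reg} follows by induction to $\cL$. The indecomposability of $\rP_j$ is checked in Appendix \ref{app:translation}.

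Since $S$ is projective, $\delta$ is additive on filtrations, and so $\delta(\rW_{k,x})=\infty$. By \eqref{eq:absorb} and commutativity, it is enough to prove Theorem \ref{thm:regular} for $n=3$.

\subsection{Useful functors}

Given an annular diagram, draw $a$ radial strands on top of it, just before the dashed line, and resolve the crossings with the Kauffman relation. This defines a functor $N\mapsto N+a$ on $\cL$; compare \cite{AS17}. We fix the convention by requiring that, for $a=1$, the shift on $N$ nodes be sent to
\begin{equation}\label{eq:Omega}
(q^{-1/2}+q^{1/2}e_N)\,\Omega\in\cL(N+1,N+1).
\end{equation}
Thus $N\mapsto\rM(N+a)$ is a family. Planar diagrams on the $a$ extra nodes slide along the extra strands, so they commute with this action. Tensoring over $a$ with a planar family $X$, we obtain a family $\Theta_X\rM$ that satisfies
\begin{equation}\label{eq:Theta}
(\Theta_X\rM)\res=\rM\res*X,\qquad \Theta_X\Theta_Y\simeq\Theta_{X*Y},\qquad \Theta_X\rM\simeq\rM\times\Theta_X\rV .
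\end{equation}
The first two properties hold by construction, and the third is proved in Appendix \ref{app:gluing}. The family $\Theta_X\rV$ is a braid translation of $X$, in the spirit of \cite{MS94}.

We write $\Theta_r$ for $X=\Delta_{(r-1)/2}$, with $\Theta_0=0$ and $\Theta=\Theta_2$. The Jones--Wenzl recursion gives
\begin{equation}\label{eq:recursion}
\Theta\,\Theta_r\simeq\Theta_{r+1}\oplus\Theta_{r-1}
\end{equation}
for $1\le r<p$, and for all $r\ge1$ if $p=1$. The opposite crossing defines functors $\Thb_r$ with the same properties. They play the role of the translation functors of Lie theory \cite{J03}.

We also use the sign twist $\tau_\veps$, which multiplies the action of a diagram by $\veps=\pm1$ for each crossing of the dashed line. It satisfies $\tau_\veps\rW_{k,x}\simeq\rW_{k,\veps x}$ and $\tau_\veps\rM\simeq\rM\times\tau_\veps\rV$ \cite{IMD25}. All these functors are given by fusion with a fixed family. They therefore commute with each other, and can be moved from one factor of a product to another.

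The next two propositions are proved in Appendix \ref{app:translation}.

\begin{Proposition}\label{prop:translation}
For $k>0$, there is an exact sequence
\begin{equation}\label{eq:translation}
0\to\rW_{k-1/2,\,xq^{-1/2}}\to\Theta\rW_{k,x}\to\rW_{k+1/2,\,xq^{1/2}}\to0 .
\end{equation}
It also holds over $\Cbb[x^{\pm1}]$, with $x$ an indeterminate. For $k=0$, the family $\Theta\rW_{0,x}$ has a filtration with the same two factors. For $\Thb$, one replaces $q^{1/2}$ by $q^{-1/2}$.
\end{Proposition}

By \eqref{eq:F}, the eigenvalues of $F$ on the two factors differ by $(q-q^{-1})(xq^k-x^{-1}q^{-k})$. When this number is non-zero, $\Theta\rW_{k,x}$ is the direct sum of the two factors.

\begin{Proposition}\label{prop:kernel}
For each $m\in\frac12\Zbb_{\ge0}$, there are twists $x,x'$ and an exact sequence
\begin{equation}
0\to\rW_{m+1,x'}\to\rW_{m,x}\to\Theta_{\Delta_m}\rV\to0 .
\end{equation}
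For $m=0$, it reads $0\to\rW_{1,-1}\to\rW_{0,-q}\to\rV\to0$.
\end{Proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The fusion modules of \texorpdfstring{$\rW\times\rW\times\rW$}{W x W x W}}\label{sec:WWW}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $q$ is arbitrary. We filter $\rW_1\times\rW_2$ by the families $\rU_m$, and then filter each $\rU_m\times\rW_3$.

\subsection{Two marked points}

The following is the counterpart, for the bifunctor $\times$, of the filtrations by depth and number of defects in \cite{IMD22,IMD24}.

\begin{Proposition}\label{prop:WW}
The family $\rW_{k,x}\times\rW_{\ell,y}$ has a filtration whose factors are the $\rU_m$ with $m\ge0$ and $m\in k+\ell+\Zbb$, each occurring once.
\end{Proposition}

\begin{proof}
The space $(\rU_k\times\rU_\ell)(N)$ has a basis of diagrams on a pair of pants, with $2k$ nodes on $\pa$ and $2\ell$ nodes on $\pb$, in which no arc is parallel to the boundary of a hole. Erase the arcs parallel to the outer boundary, and let $2m$ be the number of outer nodes that remain. The erased arcs form a link state with $2m$ defects.

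What remains is a curve system without contractible loops or boundary-parallel arcs. By Dehn's classification \cite[Section 1.2]{PH92}, such systems exist whenever $2m+2k+2\ell$ is even. Up to isotopy fixing the nodes, they are classified by one parameter for each boundary circle. This parameter is a twist in $\Zbb$ if the circle carries nodes, and the number of loops parallel to it otherwise. These systems therefore span a free module of rank one over $A_m\otimes A_k\otimes A_\ell$.

The action of $\cL$ cannot increase $m$. The associated filtration of $\rU_k\times\rU_\ell$ thus has the factors $\rU_m\otimes A_k\otimes A_\ell$. These are free over $A_k\otimes A_\ell$, so the filtration survives the specialisation of the twists to $x$ and $y$.
\end{proof}

\subsection{The third marked point}

We record the multiplicities of a filtration with factors $\rJ_j$ as a formal sum of the $\chi_j$.

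\begin{Proposition}\label{prop:UW}
The family $\rU_m\times\rW_{k,x}$ has a filtration with factors $\rJ_j$. The multiplicities are given by $\xi_k$ for $m=0$, and by $\xi_{k+m}+\xi_{k-m}$ for $m>0$.
\end{Proposition}

\begin{proof}
Write $\rW=\rW_{k,x}$. The family $\rJ_m$ is the quotient of $\cL(-,2m)$ by the diagrams divisible by some $c_i$ with $i\neq0$. For $m\le\frac12$, it equals $\rU_m$. Then $\rU_m\times\rW\simeq\Ind(\Delta_m*\rW\res)$, and the claim follows from \eqref{eq:CG}--\eqref{eq:xi} and Proposition \ref{prop:exact}.

Let $m\ge1$. Then $\rU_m$ is the cokernel of the map $\rJ_{m-1}\to\rJ_m$ given by $\lambda\mapsto\lambda c_0$. By Proposition \ref{prop:gluing}, $\rU_m\times\rW$ is the cokernel of
\begin{equation}
\Phi:\Ind(\Delta_{m-1}*\rW\res)\to\Ind(\Delta_m*\rW\res),\qquad
\lambda\otimes u\mapsto\lambda\,c_0c_{2m}\otimes c_0^\dagger u .
\end{equation}
For $j=k,k+1,\dots$, filter the source by $\Ind(\Delta_{m-1}*\rW^{\le j-1})$ and the target by $\Ind(\Delta_m*\rW^{\le j})$. These are subfamilies by Proposition \ref{prop:exact}, and $\Phi$ respects the filtrations. Their factors are of the form $\rG_{a,b}=\Ind(\Delta_a*\Delta_b)$. A basis of $\rG_{a,b}$ consists of the diagrams in $\cL(-,2a+2b)$ that are divisible by no $c_i$ with $i\notin\{0,2a\}$.

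For $j=k$, the factor of the source vanishes. The factor $\rG_{m,k}$ of the target is filtered by $\rJ_{|m-k|},\dots,\rJ_{m+k}$.

For $j>k$, the identity $c_0^\dagger v_{j-1}=v_j$ shows that $\Phi$ induces the map
\begin{equation}\label{eq:gr}
\rG_{m-1,j-1}\to\rG_{m,j},\qquad\lambda\mapsto\lambda\,c_0c_{2m}.
\end{equation}
This is a bijection from the basis of the source to the set of basis diagrams of the target that are divisible by both $c_0$ and $c_{2m}$. In the cokernel of \eqref{eq:gr}, consider the subfamily spanned by the diagrams $\lambda'c_{2m}$. Such a diagram is a non-zero basis element precisely when $\lambda'\in\cL(-,2m+2j-2)$ is divisible by no $c_i$ with $i\ne2m-1$. A rotation of the inner boundary therefore identifies this subfamily with $\rJ_{m+j-1}$. In the quotient by this subfamily, only divisibility by $c_0$ is allowed, so the quotient is $\rJ_{m+j}$.

Since the maps \eqref{eq:gr} are injective, their cokernels are the factors of the induced filtration on the cokernel of $\Phi$. The total multiplicities are
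\[
\chi_{|m-k|}+\dots+\chi_{m+k}+\sum_{j>k}(\chi_{m+j-1}+\chi_{m+j})=\xi_{k-m}+\xi_{k+m}.\qedhere
\]
\end{proof}

\subsection{Filtration and decomposition for \texorpdfstring{$p=1$}{p=1}}

\begin{proof}[Proof of Theorem \ref{thm:filtration}]
By Propositions \ref{prop:exact} and \ref{prop:WW}, the triple product is filtered by the families $\rU_m\times\rW_3$, with $m\ge0$ and $m\in k_1+k_2+\Zbb$. Refine this filtration using Proposition \ref{prop:UW}. The multiplicities add up to the sum of $\xi_{k_3+m}$ over all $m\in k_1+k_2+\Zbb$, of either sign. By \eqref{eq:xi}, this sum is $\sum_j(2j+1)\chi_j$.
\end{proof}

For $p=1$, the factors $\rJ_j=\rP_j$ are projective, so the filtration splits. This proves Theorem \ref{thm:regular} for $q$ not a root of unity and for $q=\pm1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The fusion modules with a non-minimal factor}\label{sec:roots}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

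In this section and the next, $p\ge2$. The filtration of Theorem \ref{thm:filtration} need not split in this case, and its extensions depend on the twists.

\subsection{A criterion for projectivity}

Let $\cF$ be the class of direct summands of families that have a filtration with factors $\rJ_j$. It contains $\cR$, and it is closed under extensions and countable sums. Suppose that $\rM'\res$ is $\Delta$-filtered. By \eqref{eq:gluing}, \eqref{eq:absorb} and Proposition \ref{prop:exact}, the functor $-\times\rM'$ then preserves $\cF$, $\cR$, and the short exact sequences in $\cF$.

By \eqref{eq:CG}, $\St*\St$ contains $\Delta_0$ with a $\Delta$-filtered quotient $D$. We set $\Sigma=\Theta_D$. Each $\rM\in\cF$ then fits into an exact sequence in $\cF$,
\begin{equation}\label{eq:Sigma}
0\to\rM\to\Theta_p^2\rM\to\Sigma\rM\to0 .
\end{equation}
The middle term lies in $\cR$. Indeed, $\Theta_p$ is exact, and $\Theta_p\rJ_j\simeq\Ind(\Delta_j*\St)$ is induced from a negligible planar family. It is thus projective, and lies in $\cR$ by \eqref{eq:Reg}.

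\begin{Proposition}\label{prop:criterion}
For $\rM\in\cF$, the following are equivalent:
\begin{itemize}
\item[(i)] $\rM\in\cR$;
\item[(ii)] $\rM\res$ is negligible;
\item[(iii)] $\Ext^1_\cT(\Delta_j,\rM\res)=0$ for all $j$;
\item[(iv)] $\Ext^1_\cL(\rM',\rM)=0$ for all $\rM'\in\cF$.
\end{itemize}
\end{Proposition}

\begin{proof}
By \eqref{eq:absorb}, each regular family is a summand of some $\Theta_p\Reg^\nu$, whose restriction is negligible. So (i) implies (ii). By Proposition \ref{prop:negligible}, (ii) implies (iii).

Assume (iii), and consider an extension $0\to\rM\to\rK\to\rJ_j\to0$. The natural map $\Delta_j\to\rJ_j\res$ lifts to $\rK\res$, and the adjoint of the lift is a section $\rJ_j\to\rK$. Hence $\Ext^1_\cL(\rJ_j,\rM)=0$. By Eklof's lemma \cite[Lemma 1]{ET01}, the vanishing of $\Ext^1(-,\rM)$ passes from the factors of a filtration to the filtered module. This gives (iv). Finally, (iv) splits \eqref{eq:Sigma}, which gives (i).
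\end{proof}

Let $u$ be the Chebyshev polynomial defined by $u(y+y^{-1})=(y^p-y^{-p})/(y-y^{-1})$. Its roots are simple. They are the numbers $y+y^{-1}$ with $y^{2p}=1$ and $y^2\ne1$, and they include $\beta$. The closure around the annulus of the Jones--Wenzl projector on $p-1$ strands equals $u(\alpha)$ \cite[Chapter 13]{L97}.

\begin{Proposition}\label{prop:nonminimal}
If $\rW=\rW_{k,x}$ is not minimal, then $\rW\res$ is negligible.
\end{Proposition}

\begin{proof}
By \eqref{eq:minimal} and \eqref{eq:F}, one of $u(F)$ and $u(\bar F)$ acts on $\rW$ as a non-zero scalar. Each of these operators is a cable of $p-1$ loops carrying the projector, and so is a composition
\[
\rW(N)\to\rW(N+2p-2)\to\rW(N).
\]
The first map is $(c_0^\dagger)^{p-1}$, followed by the projector on the last $p-1$ nodes. The second joins the first $p-1$ nodes to the last $p-1$ nodes, passing over or under the $N$ middle strands. Both maps commute with planar diagrams acting on the middle strands. Hence $\rW\res$ is a summand of $\cT(-,p-1)*\rW\res*\St$, which is negligible.
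\end{proof}

\subsection{The decomposition}

To identify the triple product, we group the factors $\rU_m$ of Proposition \ref{prop:WW} into blocks of $p$ consecutive labels.

\begin{Proposition}\label{prop:block}
For $\mu\in\frac12\Zbb$ with $\mu\ge\frac p2$, the family $\Theta_p\rU_\mu$ has a filtration with the $p$ factors $\rU_m$, where $m=\mu-\frac{p-1}2,\ \mu-\frac{p-3}2,\dots,\mu+\frac{p-1}2$.
\end{Proposition}

\begin{proof}
An extension $0\to\rU_{m'}\to\rK\to\rU_m\to0$ with $m'\ge m$ splits, because $\rK(N)=0$ for $N<2m$. A finite filtration of a family $\rM$ by the $\rU_m$ can therefore be reordered so that the labels increase. If $\rM_m$ is the subfamily generated by the $\rM(N)$ with $N\le2m$, it follows that $\rM_m/\rM_{m-1/2}$ is a finite direct sum of copies of $\rU_m$. This canonical filtration is compatible with direct sums. Moreover, a summand of $\rU_m^{\oplus d}$ is again a sum of copies of $\rU_m$, since $A_m$ is a principal ideal domain. The class of families with a finite filtration by the $\rU_m$ is thus closed under summands, and the multiplicities are additive.

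For $m\ge1$, Proposition \ref{prop:translation} over $\Cbb[x^{\pm1}]$ shows that $\Theta\rU_m$ has the factors $\rU_{m\pm1/2}$. By \eqref{eq:recursion} and induction on $r\le p$, the family $\Theta_r\rU_\mu$ has the $r$ factors $\rU_{\mu-(r-1)/2},\dots,\rU_{\mu+(r-1)/2}$. The bound on $\mu$ ensures that $\Theta$ is only applied to labels $m\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
We may assume that $n=3$ and that $\rW_3=\rW_{k,x}$ is not minimal. Set $\rK_m=\rU_m\times\rW_3$. This family lies in $\cF$ by Proposition \ref{prop:UW}. Its restriction $\rU_m\res*\rW_3\res$ is negligible by Propositions \ref{prop:negligible} and \ref{prop:nonminimal}. It is therefore projective, by Proposition \ref{prop:criterion}. Hence
\begin{equation}
\rW_1\times\rW_2\times\rW_3\simeq\bigoplus_{m\ge0,\ m\in k_1+k_2+\Zbb}\rK_m .
\end{equation}
The term $\rK_0$, if present, is $\Ind(\rW_3\res)$. Divide the positive labels into blocks of $p$ consecutive values. The midpoint $\mu$ of each block is at least $\frac p2$. Using Proposition \ref{prop:block} and the projectivity of the $\rK_m$, we find
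\begin{equation}
\bigoplus_{m\in\text{block}}\rK_m\simeq(\Theta_p\rU_\mu)\times\rW_3\simeq\Theta_p\rK_\mu .
\end{equation}
Now apply $\Theta_p$ to the filtration of $\rK_\mu$ in Proposition \ref{prop:UW}. The factors become the projective families $\Ind(\Delta_j*\St)$, so the filtration splits. Thus $\Theta_p\rK_\mu$ is induced from a negligible planar family, whose character is
\[
(\xi_{k+\mu}+\xi_{k-\mu})\,\chi_{(p-1)/2}=\sum_{m\in\text{block}}(\xi_{k+m}+\xi_{k-m}).
\]
Altogether, the triple product is $\Ind X$, where $X$ is negligible and has the character $\sum_{j\equiv\nu}(2j+1)\chi_j$ by \eqref{eq:xi}. Proposition \ref{prop:negligible} gives $X\simeq S^\nu$.
\end{proof}

The result extends to non-split extensions of standard families. Suppose that $\rM_1,\rM_2,\rM_3$ have definite parities and have standard filtrations of finite lengths $l_1,l_2,l_3$, and that no factor of $\rM_3$ is minimal. Then $\rM_1\times\rM_2\times\rM_3$ is filtered by $l_1l_2l_3$ copies of a regular family, and so it is their direct sum. This holds for $p=1$ as well.

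%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The fusion modules of minimal standard families}\label{sec:minimal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Definitions and preliminaries}\label{sec:B}

For $r,s\in\Zbb$, we write
\begin{equation}\label{eq:Kac}
\rW_{(r,s)}=\rW_{(r-s)/2,\,-q^{(r+s)/2}}=\rW_{(-r,-s)},\qquad \rW_\circ=\rW_{(1,1)}=\rW_{0,-q}.
\end{equation}
The family $\rW_{(r,s)}$ is minimal if and only if $p$ divides neither $r$ nor $s$. By Proposition \ref{prop:translation}, $\Theta\rW_{(r,s)}$ has the factors $\rW_{(r\pm1,s)}$, and it is their direct sum if $p\nmid r$. The functor $\Thb$ acts in the same way on the label $s$.

The \emph{stable category} is obtained from $\cF$ by setting to zero the maps that factor through $\cR$. Isomorphism in this category is the relation $\sim$. By \eqref{eq:Sigma} and Proposition \ref{prop:criterion}, $\cF$ is an exact category with enough injectives, and its injectives are the members of $\cR$. The stable category is therefore a suspended category, with suspension $\Sigma$ \cite{KV87}. We use the following consequence: in an exact sequence $0\to\rM\to\rM'\to\rM''\to0$ in $\cF$, the family $\rM''$ is the cone of the first map, and is determined up to $\sim$ by the stable class of this map. In particular:
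\begin{itemize}
\item[(C1)] if $\rM'\in\cR$, then $\rM''\sim\Sigma\rM$;
\item[(C2)] if the first map is stably the sum of an isomorphism and of the zero endomorphism of $\rM_0$, then $\rM''\sim\rM_0\oplus\Sigma\rM_0$.
\end{itemize}

\paragraph{The families $\rB^\veps_{r,s}$.}
The projective family $\rU_0=\rJ_0=\cL(-,0)$ has the endomorphism ring $\Cbb[\alpha]$. Being the closure of the Jones--Wenzl projector, $u(\alpha)$ factors through $\Ind(\cT(-,p-1)*\St)\in\cR$. Choose $e\in\Cbb[\alpha]$ equal to $1$ at $\beta$ and to $0$ at the other roots of $u$. Then $e$ is stably idempotent. We split it by a telescope construction, as in \cite{BN93}; see \cite{HP14} for a general lifting theorem of this kind.

Let $\rP=\bigoplus_{i\ge0}\rU_0$, let $t$ be the shift $i\mapsto i+1$, and set $g=1-et$. Modulo $u$, the map $g$ equals $1-t$ where $e=1$, and it is the identity where $e=0$. It is thus split injective modulo $u$, and its cokernel is one copy of the image of $e$. Lift a left inverse to an endomorphism $h$ of $\rP$. Then $1-hg$ is a multiple of $u(\alpha)$, so it factors as $\rP\xrightarrow{a}\rR\to\rP$ with $\rR\in\cR$. Hence $(g,a):\rP\to\rP\oplus\rR$ is split injective. Its cokernel $\rB$ is projective, lies in $\cF$, and is stably the image of $e$.

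The same construction for $1-e$ gives a family $\rB'$. We obtain
\begin{equation}\label{eq:B}
\rU_0\sim\rB\oplus\rB',
\end{equation}
where $\alpha-\beta$ is stably zero on $\rB$ and stably invertible on $\rB'$. For $1\le r,s\le p-1$, we define
\begin{equation}
\rB^\veps_{r,s}=\tau_\veps\Theta_r\Thb_s\rB .
\end{equation}
These families are projective by \eqref{eq:gluing}, because the restriction of $\tau_\veps\Theta_r\Thb_s\rV$ is projective.

\subsection{A first case: the powers of \texorpdfstring{$\rW_{0,-q}$}{W(0,-q)}}

\begin{Proposition}\label{prop:power}
For $n\ge3$, we have $\rW_\circ^{\times n}\sim\bigoplus_{m\ge0}(\Sigma^m\rB)^{\oplus\gamma_{n,m}}$. Moreover, $\rB\notin\cR$.
\end{Proposition}

\begin{proof}
We first compute $\rY=\rB\times\rW_\circ$. Propositions \ref{prop:kernel} and \ref{prop:translation} give the exact sequences
\begin{equation}
0\to\rW_{(1,-1)}\to\rW_\circ\to\rV\to0,\qquad
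0\to\rW_\circ\to\Thb\rW_{(1,0)}\to\rW_{(1,-1)}\to0 .
\end{equation}
Fusing them with $\rB$ gives exact sequences in $\cF$. The first one splits because $\rB$ is projective. The middle term of the second one lies in $\cR$, since $\rW_{(1,0)}$ is not minimal. By (C1), there is a stable isomorphism $\rB\oplus\Sigma\rY\to\rY$. Iterating it, we obtain maps $f_m:\Sigma^m\rB\to\rY$ such that, for each $l$, the maps $f_0,\dots,f_{l-1}$ are components of a stable isomorphism
\begin{equation}\label{eq:iterate}
\rB\oplus\Sigma\rB\oplus\dots\oplus\Sigma^{l-1}\rB\oplus\Sigma^l\rY\to\rY .
\end{equation}

Let $\rY'=\bigoplus_m\Sigma^m\rB$, and let $f:\rY'\to\rY$ have the components $f_m$. For fixed $j$ and $i\ge1$, the functor $E^i(\rM)=\Ext^i_\cT(\Delta_j,\rM\res)$ vanishes on $\cR$ and commutes with direct sums. By \eqref{eq:Sigma}, we have $E^i(\Sigma^l\rM)=E^{i+l}(\rM)$. This is zero for large $l$, since $\Delta_j$ has finite projective dimension. Hence \eqref{eq:iterate} shows that all the maps $E^i(f)$ are isomorphisms.

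Let $\rK$ be the cokernel of the injection $\rY'\to\rY\oplus\Theta_p^2\rY'$ given by $f$ and \eqref{eq:Sigma}. It lies in $\cF$, being an extension of $\Sigma\rY'$ by $\rY$. The long exact sequence gives $E^1(\rK)=0$ for all $j$. So $\rK\in\cR$ by Proposition \ref{prop:criterion}, the injection splits, and
\begin{equation}\label{eq:BW}
\rB\times\rW_\circ\sim\bigoplus_{m\ge0}\Sigma^m\rB .
\end{equation}

Next, let $\rZ=\rW_\circ^{\times(n-1)}$. The family $\rW_\circ$ is the cokernel of the injective endomorphism $\alpha-\beta$ of $\rU_0$. This gives the exact sequence
\[
0\to\rU_0\times\rZ\to\rU_0\times\rZ\to\rW_\circ^{\times n}\to0,
\]
which lies in $\cF$ by Theorem \ref{thm:filtration}. By \eqref{eq:B} and (C2), $\rW_\circ^{\times n}\sim(\rB\times\rZ)\oplus\Sigma(\rB\times\rZ)$. Applying \eqref{eq:BW} $n-1$ times produces the generating function $(1+t)/(1-t)^{n-1}$.

Finally, $\rV\res=T_0$ is projective, so it is a summand of $\rW_\circ\res$ and hence of $\rW_\circ^{\times3}\res$. It is not negligible. Therefore $\rW_\circ^{\times3}\notin\cR$, and so $\rB\notin\cR$.
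\end{proof}

\subsection{The general case}

\begin{Proposition}\label{prop:reduction}
Let $\rW$ be minimal, with labels $(\veps,r,s,d)$, and let $\rZ$ be a product of at least two standard families. Then
\begin{equation}
\rW\times\rZ\sim\tau_\veps\Sigma^d\,\Theta_r\Thb_s(\rW_\circ\times\rZ).
\end{equation}
\end{Proposition}

\begin{proof}
The product of $\rZ$ with a standard family lies in $\cF$ by Theorem \ref{thm:filtration}. It lies in $\cR$ if this standard family is not minimal, by Theorem \ref{thm:regular}. For $w\in p\Zbb$ and $1\le a\le p-1$, we claim that
\begin{equation}\label{eq:alcove}
\Theta_a\rW_{(w\pm1,s)}\simeq\rW_{(w\pm a,s)}\oplus\Theta_{a-1}\rW_{(w,s)} .
\end{equation}
This is trivial for $a=1$, and for $a=2$ it is the splitting of $\Theta\rW_{(w\pm1,s)}$. To pass from $a\ge2$ to $a+1$, apply $\Theta$ to \eqref{eq:alcove}, use \eqref{eq:recursion} and the splitting of $\Theta\rW_{(w\pm a,s)}$, and cancel the identity for $a-1$. Cancellation is allowed by the Krull--Schmidt theorem: these families are finitely generated with finite-dimensional spaces, so their endomorphism algebras are finite-dimensional.

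Since $\rW_{(w,s)}$ is not minimal, \eqref{eq:alcove} gives
\begin{equation}\label{eq:alcove2}
\rW_{(w\pm a,s)}\times\rZ\sim\Theta_a(\rW_{(w\pm1,s)}\times\rZ).
\end{equation}
For $w\ge p$, we have $w>s$, and \eqref{eq:translation} reads $0\to\rW_{(w-1,s)}\to\Theta\rW_{(w,s)}\to\rW_{(w+1,s)}\to0$. We fuse this sequence with $\rZ$, use (C1), and apply $\Theta_a$. This yields
\begin{equation}\label{eq:wall}
\rW_{(w+a,s)}\times\rZ\sim\Sigma(\rW_{(w-a,s)}\times\rZ).
\end{equation}

Now $\rW=\tau_\veps\rW_{(s+2k,s)}$. The successive reflections about $w=dp,\dots,2p,p$ take $s+2k$ to $r$, and by \eqref{eq:wall} each one contributes a factor $\Sigma$. Then \eqref{eq:alcove2} with $w=0$ replaces $\rW_{(r,s)}$ by $\Theta_r\rW_{(1,s)}$. Its analogue for $\Thb$ replaces $\rW_{(1,s)}$ by $\Thb_s\rW_\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
Applying Proposition \ref{prop:reduction} to each factor in turn gives
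\begin{equation}
\rW_1\times\dots\times\rW_n\sim\tau_\veps\Sigma^d\,\Theta_{r_1}\cdots\Theta_{r_n}\,\Thb_{s_1}\cdots\Thb_{s_n}\big(\rW_\circ^{\times n}\big).
\end{equation}
By \eqref{eq:Theta} and the facts recalled in Section \ref{sec:planar}, $\Theta_{r_1}\cdots\Theta_{r_n}$ is the direct sum of $C^r_{r_1\cdots r_n}$ copies of each $\Theta_r$ and of a functor $\Theta_X$ with $X$ negligible. The last functor sends $\cF$ into $\cR$, by Proposition \ref{prop:criterion}. The same applies to $\Thb$. Proposition \ref{prop:power} now gives \eqref{eq:main.minimal}.

It remains to exclude projectivity. Since $[1]$ occurs in $[r][r]$, the family $\rB$ is a summand of $\tau_\veps\Theta_r\Thb_s\rB^\veps_{r,s}$, and hence $\rB^\veps_{r,s}\notin\cR$. If $\rM\in\cF$ and $\Sigma\rM$ is projective, then \eqref{eq:Sigma} splits and $\rM\in\cR$. By induction, no $\Sigma^m\rB^\veps_{r,s}$ with $m\ge1$ is projective. The products \eqref{eq:Verlinde} never vanish and $\gamma_{n,1}>0$, so at least one such family occurs in \eqref{eq:main.minimal}.
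\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Irreducible families and the CFT interpretation}\label{sec:irreducible}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Products of irreducible families}

We use two results of Graham and Lehrer \cite{GL98}, recalled in \cite[Section 2.2]{IMD24}. For every $q$, every sign $\veps$ and every $m\in k+\Zbb_{>0}$, there is a non-zero map $\rW_{m,\veps q^{\pm k}}\to\rW_{k,\veps q^{\pm m}}$. For $q$ not a root of unity, this map is injective, its cokernel $\rQ_{k,\veps q^{\pm m}}$ is irreducible, and the standard families that are not targets of such a map are irreducible.

\begin{proof}[Proof of Corollary \ref{cor:irreducible}]
A minimal family has the twist $-\veps q^{k+s}$ with $s>0$, so it is reducible. Theorem \ref{thm:regular} therefore applies to $\rM_1\times\rM_2\times\rM_3$, and \eqref{eq:absorb} accounts for the other factors. For $q$ not a root of unity, $\rQ_{k,\veps q^{\pm m}}\res$ has the character $\xi_k-\xi_m$. Its value of $\delta$ is thus $\sum_{j=k}^{m-1}(2j+1)=m^2-k^2$.
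\end{proof}

\paragraph{Fewer standard factors.}
For $q$ not a root of unity, the same tools recover the known rules involving the quotients. In the notation \eqref{eq:Kac}, the quotients are the families $\rQ_{(r,s)}=\rW_{(r,s)}/\rW_{(r,-s)}$ with $r,s\ge1$, and their sign twists. In the Grothendieck group, the difference $[\rW_{(r,s)}]-[\rW_{(r,-s)}]$ vanishes for $rs=0$ and equals $[\rV]$ for $r=s=1$. By Proposition \ref{prop:translation} and \eqref{eq:recursion}, it equals $[\Theta_r\Thb_s\rV]$ for all $r,s\ge1$. Since $\rQ_{(r,s)}$ is irreducible,
\begin{equation}
\rQ_{(r,s)}\simeq\Theta_r\Thb_s\rV,\qquad\rM\times\rQ_{(r,s)}\simeq\Theta_r\Thb_s\rM .
\end{equation}
Products of quotients therefore follow the $\mathfrak{sl}(2)$ rules in $r$ and in $s$, in agreement with \cite{IMD24,I26,A26}. For $x^2\notin q^\Zbb$, all the sequences \eqref{eq:translation} that arise are split, and
\begin{equation}
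\rW_{k,x}\times\rQ_{(r,s)}\simeq\bigoplus_{i=-(r-1)/2}^{(r-1)/2}\ \bigoplus_{j=-(s-1)/2}^{(s-1)/2}\rW_{k+i-j,\,xq^{i+j}} .
\end{equation}
For $r=s$ and $k>0$, this is the rule of \cite{IMD24}.

\subsection{Counting fusion channels}

Let $q$ not be a root of unity, and let $\rM$ have the same parity $\nu$ as the triple product. By adjunction,
\begin{equation}
\Hom(\rW_1\times\rW_2\times\rW_3,\rM)\simeq\Hom_\cT(S^\nu,\rM\res).
\end{equation}
For $\rM=\rQ_{(r,s)}$, this space has dimension $rs$, for all defect numbers and twists. In conformal field theory, a four-point function with one degenerate field of this type satisfies a holomorphic and an antiholomorphic differential equation, of orders $r$ and $s$ \cite{BPZ84}. These have $rs$ independent local solutions, which matches the lattice count.

The name of the regular family comes from a classical analogy. The principal series of $\mathrm{SL}_2(\Cbb)$ live on the projective line, and $\mathrm{PSL}_2(\Cbb)$ acts freely and transitively on triples of distinct points. A tensor product of three of them thus resembles the regular representation, in which the spin-$j$ representation of $\mathrm{SU}(2)$ is induced $2j+1$ times. Neither comparison is used in our proofs.

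%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Repeated fusion of standard families stabilises at the third factor, except when all the factors are minimal. The product is then one of the two regular families, and these absorb every other family. For $n\ge3$, the following conditions are equivalent: the product is projective, the product is a sum of regular families, and some factor is not minimal. When all the factors are minimal, the product still records $n$, the total degree $d$, the sign $\veps$ and the truncated product of the labels $(r_i,s_i)$, through the formula \eqref{eq:main.minimal}. Up to summands in $\cR$, it depends on nothing else.

Two questions are not settled here. Theorem \ref{thm:minimal} does not determine the summands that lie in $\cR$. Also, products of irreducible families with at most two standard factors were discussed only for $q$ not a root of unity, and we did not decompose them at the resonant twists $x^2\in q^\Zbb$.

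\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gluing and exactness}\label{app:gluing}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Proposition \ref{prop:gluing}]
Let $\eta$ be an arc in a surface, with its ends on the boundary and away from the nodes. Any diagram can be made transverse to $\eta$. A generic isotopy changes the cut diagram only by moving cups and caps across $\eta$, one at a time, and a contractible loop can be moved off $\eta$. The diagram space of the surface is therefore the tensor product over $\cT$ of the diagram spaces of the two pieces. This is the usual excision property of skein theory; see for instance \cite{C23}.

For the first isomorphism, cut the pair of pants along two disjoint arcs. Each has both ends next to the outer reference point and encloses one hole. The pieces are a disc and two annuli. The annuli are absorbed into $\rM$ and $\rM'$, and the disc gives $\rM\res*\rM'\res$.

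For the second isomorphism, cut along an arc $\eta$ that encloses $\pb$ and has its ends on the boundary of $\pa$, on either side of its reference point. The pieces are two annuli. The one around $\pb$ is absorbed into $\rM$. The inner boundary of the other carries the nodes of $\pa$, followed by the nodes on $\eta$. Hence $\cL(-,a)\times\rM\simeq\Ind(\cT(-,a)*\rM\res)$, naturally with respect to planar diagrams inserted in $\pa$. Tensoring over $\cT$ with $X$ gives the claim.

Finally, inserting $c_0$ in $\pa$ creates an arc that passes the reference point of $\pa$ and crosses $\eta$ near both of its ends. The middle part of this arc is $c_0^\dagger$ in the annulus around $\pb$. Its two outer parts are the caps $c_a$ and $c_0$ in the other annulus. This is \eqref{eq:cap}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
Fusion with a projective planar family is exact. The derived functors $\Tor_i(X,Y)$ of $*$ therefore have long exact sequences in both variables, and they commute with direct limits.

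Let $K$ be the kernel of $\cT(-,2a)\to\Delta_a$. It is filtered by the $\Delta_c$ with $c<a$, with multiplicities $m_c$ that do not depend on $q$. By right exactness,
\[
\dim(K*\Delta_b)(N)\le\sum_cm_c\dim(\Delta_c*\Delta_b)(N).
\]
The image of $(K*\Delta_b)(N)$ in $(\cT(-,2a)*\Delta_b)(N)$ has dimension
\[
\dim\Delta_b(N+2a)-\dim(\Delta_a*\Delta_b)(N).
\]
By \eqref{eq:CG}, this number and the upper bound above are both independent of $q$. They are equal in the semisimple case, and so they are always equal. The map to $\cT(-,2a)*\Delta_b$ is thus injective, which means that $\Tor_1(\Delta_a,\Delta_b)=0$. Induction along the filtrations gives $\Tor_1(X'',Y)=0$ for all $\Delta$-filtered $X''$ and $Y$. This proves the claim for $-*Y$.

Turning the annulus inside out identifies $(\Ind X)(N)=\cL(N,-)\otimes_\cT X$ with $(X*Y)(0)$, where $Y=\cL(-,N)\res$. This $Y$ is $\Delta$-filtered, which proves the claim for $\Ind$.
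\end{proof}

\begin{proof}[Proof of the last isomorphism in \eqref{eq:Theta}]
Given a diagram with two holes, draw $a$ strands on top of it, along the dashed line from $\pb$ to the outer boundary. This operation is compatible with the gluing of annuli along all three boundaries. It therefore defines a map of families $\rM\times\Theta^a\rM'\to\Theta^a(\rM\times\rM')$, natural in $a\in\cT$. Tensoring with $X$ gives a map $\rM\times\Theta_X\rM'\to\Theta_X(\rM\times\rM')$. By Proposition \ref{prop:gluing}, its restriction is the associativity isomorphism $\rM\res*(\rM'\res*X)\to(\rM\res*\rM'\res)*X$. It is therefore an isomorphism. Now take $\rM'=\rV$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Translation of the standard families}\label{app:translation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Proposition \ref{prop:translation}]
Let $k>0$ and $\rW=\rW_{k,x}$, over $\Cbb$ or over $\Cbb[x^{\pm1}]$. By \eqref{eq:crossing}, $(\Theta\rW)\res$ has a filtration with the factors $\Delta_j(\,\cdot+1)$, for $j\ge k$. In such a factor, the link states whose last node is a defect span a copy of $\Delta_{j-1/2}$, generated by $v_j$. The quotient is $\Delta_{j+1/2}$, generated by $c^\dagger_{2j+1}v_j$.

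The family $\Theta\rW$ vanishes below the size $2k-1$, where it is spanned by $v_k$. For $k\ge1$, the shift \eqref{eq:Omega} multiplies $v_k$ by $xq^{-1/2}$. For $k=\frac12$, the loop $\alpha$ acts as $q^{-1/2}\Omega+q^{1/2}\Omega^{-1}$. In both cases we obtain a map $\rW_{k-1/2,\,xq^{-1/2}}\to\Theta\rW$.

Apply $(c_0^\dagger)^{j-k}$ to $v_k$, using the action of $\Theta\rW$. The result is $v_j$, followed by a braid that moves its last defect across $j-k$ strands. Modulo $\rW^{\le j-1}$, this is $v_j$ times a power of $q^{1/2}$. On the factors of the filtrations, our map is therefore the inclusion of $\Delta_{j-1/2}$, up to a unit. It is thus injective, and its cokernel $\rK$ has the planar factors $\Delta_{j+1/2}$, for $j\ge k$.

The family $\rK$ vanishes below the size $N=2k+1$, where it is spanned by the class of $c_N^\dagger v_k$. We compute
\[
(q^{-1/2}+q^{1/2}e_N)\,\Omega\,c_N^\dagger v_k=xq^{-1/2}\,c^\dagger_{N-1}v_k+xq^{1/2}\,c_N^\dagger v_k .
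\]
The first term vanishes in $\rK$, so we obtain a map $\rW_{k+1/2,\,xq^{1/2}}\to\rK$. Now apply $(c_0^\dagger)^{j-k}$ to $c_N^\dagger v_k$. The result is $v_j$ with an extra cup, one end of which is braided across $j-k$ strands. Only one resolution of the crossings survives in $\Delta_{j+1/2}$, namely the one that moves the cup to the last two nodes. Its coefficient is a power of $q^{1/2}$. The map is thus an isomorphism on every factor, which proves \eqref{eq:translation}.

For $k=0$, we have $\Theta\rU_0\simeq\Ind\Delta_{1/2}=\rU_{1/2}$. Hence $\Theta\rW_{0,x}$ is the cokernel of an endomorphism of $\rU_{1/2}$, and so equals $\rU_{1/2}\otimes_{A_{1/2}}\rW_{0,x}(2)$. The shift \eqref{eq:Omega} acts on $\rW_{0,x}(2)$ by
\[
c_1^\dagger v_0\mapsto q^{-1/2}c_0^\dagger v_0+q^{1/2}(x+x^{-1})\,c_1^\dagger v_0,\qquad
c_0^\dagger v_0\mapsto-q^{3/2}c_1^\dagger v_0 .
\]
Its eigenvalues are $q^{1/2}x^{\pm1}$. This gives the factors $\rW_{1/2,\,xq^{1/2}}$ and $\rW_{-1/2,\,xq^{-1/2}}$.
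\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
The family $\Theta_{\Delta_m}\rV$ restricts to $\Delta_m$. It is thus generated by its lowest non-zero space, which has size $2m$ and dimension one. It is therefore a quotient of $\rW=\rW_{m,x}$ for some $x$, and the quotient map is bijective on $\rW^{\le m}$. The kernel $\rK$ satisfies $\rK\res\simeq\rW\res/\rW^{\le m}$. Its lowest non-zero space is spanned by a vector congruent to $v_{m+1}$ modulo $\rW^{\le m}$. This vector defines a map $\rW_{m+1,x'}\to\rK$ for some $x'$. Applying powers of $c_0^\dagger$ shows that the map is an isomorphism on each factor \eqref{eq:crossing}.

For $m=0$, the loop $\alpha$ acts on $\rV(0)$ as $\beta$, so we may take $x=-q$. The vector is then $(c_0^\dagger-c_1^\dagger)v_0$, on which $\Omega$ acts as $-1$.
\end{proof}

\paragraph{Indecomposability of $\rP_j$.}
We have $\Hom(\rP_j,\Theta_{\Delta_m}\rV)=\Hom_\cT(T_j,\Delta_m)$. This space is one-dimensional for $m=j$, and also for the predecessor $m=j'$ of $j$ in its chain if there is one. It vanishes otherwise. By \eqref{eq:chain}, the map $\Delta_j\to\Delta_{j'}$ identifies the two non-zero spaces. Hence, if $\rP_j$ is a direct sum of two families, then one of them, say $\rP'$, satisfies $\Hom(\rP',\Theta_{\Delta_m}\rV)=0$ for all $m$.

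The number $\rho_m=\dim\Hom(\rP',\rW_{m,x})$ is the rank of an idempotent matrix that depends continuously on $x$, so it is independent of $x$. Since $\rP'$ is projective, Proposition \ref{prop:kernel} gives $\rho_m=\rho_{m+1}$. As $\rho_m=0$ for $m>j$, all the $\rho_m$ vanish. But a non-zero finitely generated projective family has an irreducible quotient, and therefore maps non-trivially to some standard family. Thus $\rP'=0$.

\end{document}
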